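\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true, allcolors=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\D}{\mathbf{Div}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\Mat}{\operatorname{Mat}}
\newcommand{\Ret}{\operatorname{Ret}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}

\title[$k$-divergent lattices]{$k$-divergent lattices without templates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lachman, Rao, Shapira and Yifrach computed the Hausdorff dimension of the
set of $k$-divergent lattices by means of the variational principle in the
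parametric geometry of numbers. We give a short proof of their theorem from
first principles. The variational principle is replaced by one union bound
over lattice points, and the inductive construction of templates by one
explicit set of return times. The upper bound is proved as well.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{$k$-divergence}
Let $(a_t)$ be a continuous flow on a locally compact metric space $X$. For
$x\in X$, write $D(x)$ for the set of all limits of sequences $a_{t_i}x$
with $t_i\to+\infty$. The forward orbit of $x$ diverges exactly when $D(x)$
is empty. The following notion from \cite{LRSY} counts how many times one
can pass to such a limit.

\begin{defn}[$k$-divergent points]
An accumulation sequence of length $l$ for $x$ is a sequence
$y_0=x,y_1,\dots,y_l$ with $y_i\in D(y_{i-1})$ for $1\le i\le l$. We call
$x$ $k$-divergent, and write $x\in\D(k)$, if it has an accumulation sequence
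of length $k$ and none of length $k+1$.
\end{defn}

\subsection{The result in the space of lattices}
Fix $m,n\ge1$ and put $d=m+n$. Our space is
$X_d=\SL_d(\R)/\SL_d(\Z)$, whose points are the lattices of covolume one in
$\R^d$, and our flow is
\[
a_t=\begin{pmatrix}e^{t/m}I_m&0\\0&e^{-t/n}I_n\end{pmatrix}.
\]
In this setting $k$-divergence is relevant to inhomogeneous Diophantine
approximation; see \cite{MRS}. We give a new proof of the main theorem of
\cite{LRSY}. Throughout, $\dim$ is Hausdorff dimension.

\begin{thm}[\cite{LRSY}]\label{main}
For all $m,n\ge 1$ and every integer $k\ge1$,
\[
\dim\D(k)=\dim X_d-\frac{mn}{m+n}.
\]
\end{thm}

In \cite{LRSY} the lower bound, and even the nonemptiness of $\D(k)$, rests
on the variational principle of Das, Fishman, Simmons and Urba\'nski
\cite{DFSU}. That theorem prescribes all successive minima of an orbit at all
times. We need much less: the orbit should be bounded along a given set $S$
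of times, and should have a short vector at times far from $S$. Keeping one
lattice vector bounded for time $T$ costs a factor $e^{-T}$ in measure, and a
union bound shows that at least half of the resulting orbits are back in a
fixed compact set at time $T$ (\S\ref{sec:exc}). We define $S$ by a condition
on binary digits and read off $k$ from its closure in the $2$-adic integers
(\S\ref{sec:exist}). The factor $e^{-T}$ then gives the dimension
(\S\ref{sec:lower}).

The upper bound is deduced in \cite{LRSY} from a theorem of Kadyrov,
Kleinbock, Lindenstrauss and Margulis \cite{KKLM}. In \S\ref{sec:upper} we
include a condensed proof of the case that is needed. Thus we take for
granted only Mahler's criterion, Minkowski's convex body theorem, the
covolume inequality \eqref{submod}, Poincar\'e recurrence, and basic
properties of Hausdorff dimension \cite{Fa}.

\subsection{Relation to earlier work}
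The idea of using a nested pattern of excursions, each due to a single short
vector, comes from \cite{LRSY}. So do the two soft observations reproved in
Lemmas \ref{slice} and \ref{density}. Cusp excursions were concatenated by
Kadyrov \cite{Ka} for $\min(m,n)=1$ and by Kadyrov and Pohl \cite{KP} in rank
one. The statements closest to our Proposition \ref{excursion} are in two
recent preprints of Mirzadeh. For weighted vectors,
\cite[Proposition 4.1]{Mi1} produces excursions of measure $\gg e^{-T}$ with
endpoints in a compact set, using quantitative nondivergence. For matrices
with $d\ge3$, \cite{Mi2} builds divergent orbits from the same kind of thin
tube of parameters as ours, using effective equidistribution. Our count
requires neither tool and covers all $m,n$.

The link between the depth of a dynamical system and Cantor--Bendixson rank
is well known; see for instance \cite{Ak}. Section \ref{sec:upper} follows the
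method of \cite{EMM,KKLM}. It takes its exponents and its Gaussian computation
from \cite{KKLM}, and defines the height function as a maximum, in the manner
of \cite{BQ}.

\section{Invariance and discretization}

We write $|\cdot|$ for the Euclidean norm on a Euclidean space and on its
exterior powers, and $\lambda_1(x)$ for the length of a shortest nonzero
vector of $x$. By Mahler's criterion, a subset of $X_d$ is relatively compact
if and only if $\lambda_1$ is bounded away from zero on it. Implied constants
depend only on $m$, $n$ and any subscripts. For $A\in\Mat_{m\times n}(\R)$ put
\[
u_A=\begin{pmatrix}I_m&A\\0&I_n\end{pmatrix},\qquad x_A=u_A\Z^d,
\]
so that $a_tu_A(p,q)=(e^{t/m}(p+Aq),e^{-t/n}q)$ for
$(p,q)\in\R^m\times\R^n$. Let $Q_0$ be the cube of matrices with entries in
$[0,1]$. Fix $k\ge1$ and set
\[
E=\{A\in Q_0:x_A\in\D(k)\},\qquad \delta=mn-\frac{mn}{d}.
\]

\begin{lem}\label{slice}
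If $\dim E=\delta$, then Theorem \ref{main} holds.
\end{lem}

\begin{proof}
Let $P\subset\SL_d(\R)$ be the group of block lower triangular matrices. For
$g\in P$, the conjugates $a_tga_{-t}$ tend to the block diagonal part $g_0$ of
$g$ as $t\to+\infty$. Hence $D(gx)=g_0D(x)=D(g_0x)$ for all $x$, and an
accumulation sequence $(x,y_1,\dots,y_l)$ gives another one,
$(gx,g_0y_1,\dots,g_0y_l)$. Since $P$ is a group, it preserves $\D(k)$.

Every lattice has a basis matrix in $\SL_d(\R)$ whose upper left $m\times m$
block is invertible, and such matrices factor uniquely and smoothly as $gu_A$
with $g\in P$. So $(g,A)\mapsto gx_A$ is a local diffeomorphism onto $X_d$.
The preimage of $\D(k)$ is $P\times(E+\Mat_{m\times n}(\Z))$. As $P$ is a
manifold, this set has dimension $\dim P+\dim E=\dim X_d-mn+\dim E$.
\end{proof}

Given an integer $N\ge2$, put $\tau=\frac{mn}{d}\log N$ and $a=a_\tau$. Then
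\[
au_Aa^{-1}=u_{NA},\qquad N^{mn}e^{-\tau}=N^{\delta}.
\]
The \emph{cubes of level $s$} are the $N^{mns}$ closed cubes
$Q=A_Q+N^{-s}Q_0$ that tile $Q_0$. To such a cube we attach the lattice
$y_Q=a^sx_{A_Q}$. If $A=A_Q+N^{-s}B$ with $B\in Q_0$, then
\begin{equation}\label{renorm}
a^su_A=u_Ba^su_{A_Q},\qquad\text{and so}\qquad a^sx_A=u_By_Q.
\end{equation}
Finally, for $y\in X_d$ and $L\subset X_d$ let
$\Ret(y,L)=\{s\in\Z_{\ge0}:a^sy\in L\}$.

\section{Excursions}\label{sec:exc}

The next proposition is our substitute for the variational principle. It can
be iterated because $\varepsilon$ does not depend on $K$.

\begin{prop}\label{excursion}
There is $\varepsilon\in(0,\frac12]$, depending only on $m,n$, such that for
every compact $K\subset X_d$ there are $c,C,T_0>0$ with the following
property. Each $x\in K$ contains a vector $v$ with $0<|v|\le C$ such that,
for all $T\ge T_0$,
\[
\operatorname{Leb}\{A\in Q_0:\ |a_Tu_Av|\le2,\
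\lambda_1(a_Tu_Ax)\ge\varepsilon\}\ \ge\ ce^{-T}.
\]
\end{prop}

\begin{proof}
Let $0<\varepsilon\le\frac12$, and assume throughout that $T$ is large in
terms of $K$. By compactness there is $\Delta\ge1$ such that every lattice
$u_Ax$, with $A\in Q_0$ and $x\in K$, has a fundamental parallelepiped within
distance $\Delta$ of the origin.

\emph{Step 1: the vector.} The points $(-Aq,q)$, where $q\ne0$ and $A$ has
entries in $(\frac13,\frac23)$, form a nonempty open cone in $\R^d$. Fix a
closed ball of radius $\Delta$ in this cone. It contains a point of $x$; let
$v$ be the primitive vector of $x$ on the same ray. Then $|v|\ll_K1$, and for
some $A_0$ with entries in $(\frac13,\frac23)$ we have
\[
v_0:=u_{A_0}v=(0,\ell\xi_n),\qquad |\xi_n|=1,\quad \ell\asymp_K1.
\]
Put $y=u_{A_0}x$, and complete $\xi_n$ to an orthonormal basis
$\xi_1,\dots,\xi_n$ of $\R^n$.

\emph{Step 2: the tube.} Let $B$ be a random $m\times n$ matrix such that the
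vectors $B\xi_i$ are independent and uniformly distributed in the balls about
$0\in\R^m$ of radii
\[
r_1=\dots=r_{n-1}=\frac1{3n},\qquad r_n=\frac{e^{-T/m}}{\ell}\le\frac1{3n}.
\]
The entries of $B$ are at most $\frac13$ in absolute value. So $A=A_0+B$ is
uniformly distributed in a subset of $Q_0$ of measure $\asymp_Ke^{-T}$. The
vector
\[
a_Tu_Av=a_Tu_Bv_0=(r_n^{-1}B\xi_n,\ e^{-T/n}\ell\xi_n)
\]
always has length at most $2$, and it has length less than $\varepsilon$ with
probability at most $\varepsilon^m$. We will show that
\begin{equation}\label{goal}
\mathbb P\bigl(|a_Tu_Bw|<\varepsilon\text{ for some }
w\in y\smallsetminus\Z v_0\bigr)=O(\varepsilon^d)+O_K(e^{-T/2}).
\end{equation}
Taking first $\varepsilon$ small in terms of $m,n$, and then $T_0$ large, we
get $\lambda_1(a_Tu_Ax)\ge\varepsilon$ with probability at least $\frac12$,
which proves the proposition.

If $d=2$ the event in \eqref{goal} is empty, because the lengths of two
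independent vectors of a unimodular planar lattice have product at least $1$.
So assume $\max(m,n)\ge2$.

\emph{Step 3: the union bound.} Put $r=\varepsilon e^{-T/m}$ and
$R=\varepsilon e^{T/n}$, and define a norm on $\R^n$ by
$\rho(q)=\max_ir_i|\langle q,\xi_i\rangle|$. We have $\rho(q)\le|q|$ and
$|Bq|\le n\rho(q)$. For $w=(p,q)$, the inequality $|a_Tu_Bw|<\varepsilon$
forces $|p+Bq|<r$ and $|q|<R$. So only vectors in
\[
W=\{(p,q)\in y\smallsetminus\Z v_0:\ |q|\le R,\ |p|\le n\rho(q)+r\}
\]
matter. For $w\in W$, Minkowski's theorem for the lattice $\Z v_0+\Z w$ gives
$|v_0\wedge w|\gg\lambda_1(y)^2$, whence
\begin{equation}\label{line}
1\ll_K\dist(w,\R v_0)\le|p|+\sum_{i<n}|\langle q,\xi_i\rangle|\ll\rho(q)+r.
\end{equation}
As $T$ is large, this shows that $\rho(q)\gg_K1$ on $W$. One of the
independent summands of $Bq=\sum_i\langle q,\xi_i\rangle B\xi_i$ is uniform in
a ball of radius $\rho(q)$. Conditioning on the others gives
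$\mathbb P(|p+Bq|<r)\le(r/\rho(q))^m$. Thus the probability in \eqref{goal} is
at most
\[
\sum_{(p,q)\in W}\Bigl(\frac r{\rho(q)}\Bigr)^m.
\]

The vectors of $W$ with $\rho(q)<2\Delta$ lie within $O_K(1)$ of the line
$\R v_0$, by \eqref{line}. Their coordinate along this line satisfies
\[
|\langle q,\xi_n\rangle|\le\min(2\Delta\ell e^{T/m},e^{T/n})\ll_Ke^{T/2}.
\]
Since $\lambda_1(y)\gg_K1$, there are $O_K(e^{T/2})$ of them. Each contributes
$O_K(e^{-T})$, for a total of $O_K(e^{-T/2})$.

To each of the other vectors $w=(p,q)\in W$ attach the translate by $w$ of the
fundamental parallelepiped of $y$. These cells are disjoint and have volume
one. Since $R\ge\rho(q)\ge2\Delta\ge\Delta+r$, a point $(p',q')$ of the cell
of $w$ satisfies
\[
|q'|\le2R,\qquad \tfrac12\rho(q)\le\rho(q')\le2\rho(q),\qquad
|p'|\le(n+1)\rho(q)\le4n\rho(q').
\]
So these vectors contribute at most
\[
\int_{|q'|\le2R}\int_{|p'|\le4n\rho(q')}
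\Bigl(\frac{2r}{\rho(q')}\Bigr)^m\,dp'\,dq'\ll r^mR^n=\varepsilon^d.
\]
This proves \eqref{goal}.
\end{proof}

\section{Construction of $k$-divergent lattices}\label{sec:exist}

Let $\Sigma_j$ be the set of nonnegative integers with at most $j$ ones in
their binary expansion. Thus $\Sigma_0=\{0\}$ and $\Sigma_{-1}=\varnothing$.
Our return times are the integers with fewer than $k$ ones in the lower half
of their digits.

\begin{defn}[Return times]
We set
\[
S=\{0\}\cup\bigcup_{l\ge0}
\{s\in\Z:\ 4^l\le s<4^{l+1},\ (s\bmod 2^l)\in\Sigma_{k-1}\},
\]
and list its elements as $0=s_0<s_1<s_2<\cdots$.
\end{defn}

For a subset $Y$ of the compact group $\Z_2$ of $2$-adic integers, let $Y'$ be
its set of accumulation points. Put $Y^{(0)}=Y$ and $Y^{(j+1)}=(Y^{(j)})'$.
This operation is monotone and commutes with translations and finite unions.
Convergence in $\Z_2$ means that each binary digit stabilizes, so
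$S'\subset\Sigma_{k-1}$. Also $\Sigma_j'\subset\Sigma_{j-1}$, since a sequence
in $\Sigma_j$ whose limit has at least $j$ ones is eventually constant.
Therefore
\begin{equation}\label{derived}
S^{(k+1)}=\varnothing.
\end{equation}

\begin{lem}\label{criterion}
Let $x\in X_d$ be such that
\begin{enumerate}
\item[(a)] the lattices $a^sx$, $s\in S$, lie in a compact set $L_0$;
\item[(b)] $\lambda_1(a^sx)\to0$ as $\dist(s,S)\to\infty$, $s\in\Z_{\ge0}$.
\end{enumerate}
Then $x\in\D(k)$.
\end{lem}

\begin{proof}
For each $b\in\Sigma_{k-1}$ we have $2^l+b\in S$ for all large $l$. So by (a)
the sequence $(a^{2^l}x)_l$ has a limit point $y_1$, and $a^by_1\in L_0$ for
all $b\in\Sigma_{k-1}$. Suppose that $1\le i<k$ and that $a^by_i\in L_0$ for
all $b\in\Sigma_{k-i}$. Since $2^l+\Sigma_{k-i-1}\subset\Sigma_{k-i}$, the
sequence $(a^{2^l}y_i)_l$ has a limit point $y_{i+1}$, and
$a^by_{i+1}\in L_0$ for all $b\in\Sigma_{k-i-1}$. This produces an
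accumulation sequence $x,y_1,\dots,y_k$.

To exclude longer ones, say that a lattice $y$ has property $(*_j)$ if
$\Ret(y,L)^{(j)}=\varnothing$ for every compact $L$. By (b), each such
$\Ret(x,L)$ is covered by finitely many translates of $S$, so $x$ has
$(*_{k+1})$ by \eqref{derived}. No lattice has $(*_0)$. It therefore suffices
to show that if $y$ has $(*_j)$ and $z\in D(y)$, then $z$ has $(*_{j-1})$.

Write $z=\lim a_{t_i}y$ with $t_i\to\infty$. Passing to a subsequence, we may
assume that the integers $\sigma_i=\lfloor t_i/\tau\rfloor$ are distinct and
converge to some $\sigma\in\Z_2$. Given a compact set $L$, take a compact
neighbourhood $L_1$ of it, and let $L_2$ be the compact set
$\bigcup_{0\le t\le\tau}a_{-t}L_1$. If $a^sz\in L$, then for large $i$ we have
$a^sa_{t_i}y\in L_1$ and hence $a^{\sigma_i+s}y\in L_2$. Thus
\[
\sigma+\Ret(z,L)\subset\Ret(y,L_2)',
\]
and so $\sigma+\Ret(z,L)^{(j-1)}\subset\Ret(y,L_2)^{(j)}=\varnothing$.
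\end{proof}

We now join consecutive times of $S$ by excursions. With $\varepsilon$ from
Proposition \ref{excursion}, put
\[
K=\{u_{-B}z:\ B\in Q_0,\ z\in X_d,\ \lambda_1(z)\ge\varepsilon\}.
\]
This compact set contains $\Z^d$ and depends only on $m,n$. Let $c,C,T_0$ be
the corresponding constants, and fix $N$ so large that $\tau\ge T_0$. We
define families $\mathcal Q_j$ of cubes of level $s_j$, with $y_Q\in K$ for
every $Q\in\mathcal Q_j$, starting from $\mathcal Q_0=\{Q_0\}$.

Given $Q\in\mathcal Q_j$, apply Proposition \ref{excursion} to $y_Q$ with
$T=(s_{j+1}-s_j)\tau$. Write the vector it provides as
$v=a^{s_j}u_{A_Q}z_Q$, where $z_Q\in\Z^d\smallsetminus\{0\}$. By
\eqref{renorm}, the matrices $A\in Q$ with
\[
|a^{s_{j+1}}u_Az_Q|\le2\quad\text{and}\quad
\lambda_1(a^{s_{j+1}}x_A)\ge\varepsilon
\]
fill a proportion at least $ce^{-T}$ of $Q$. As $N^{mn}e^{-\tau}=N^\delta$, at
least
\[
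b_j:=\bigl\lceil cN^{\delta(s_{j+1}-s_j)}\bigr\rceil
\]
subcubes of $Q$ of level $s_{j+1}$ contain such a matrix. Select exactly $b_j$
of them as the \emph{children} of $Q$, and let $\mathcal Q_{j+1}$ consist of
all children of cubes in $\mathcal Q_j$. By \eqref{renorm} again, each child
$Q'$ of $Q$ satisfies $y_{Q'}\in K$ and
\begin{equation}\label{ends}
|a^{s_j}u_Az_Q|\ll1,\qquad|a^{s_{j+1}}u_Az_Q|\ll1
\qquad\text{for all }A\in Q'.
\end{equation}
Let $\mathcal C=\bigcap_j\bigcup_{Q\in\mathcal Q_j}Q$, a nonempty compact set.

\begin{thm}\label{existence}
For every $A\in\mathcal C$ the lattice $x_A$ is $k$-divergent.
\end{thm}

\begin{proof}
We check the hypotheses of Lemma \ref{criterion}. By \eqref{renorm}, all the
lattices $a^{s_j}x_A$ lie in the compact set $\bigcup_{B\in Q_0}u_BK$, which is
(a). Next let $s_j\le s\le s_{j+1}$. The matrix $A$ lies in a child of some
$Q\in\mathcal Q_j$. Bound the last $n$ coordinates of $a^su_Az_Q$ by the first
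inequality in \eqref{ends}, and the first $m$ coordinates by the second. This
gives
\[
\lambda_1(a^sx_A)\le|a^su_Az_Q|\ll
e^{-(s-s_j)\tau/n}+e^{-(s_{j+1}-s)\tau/m},
\]
which implies (b).
\end{proof}

\section{The lower bound on dimension}\label{sec:lower}

\begin{cor}\label{lower}
We have $\dim E\ge\delta$.
\end{cor}

\begin{proof}
The set $S$ contains every multiple of $2^l$ in $[4^l,4^{l+1}]$, and it has at
most $3\cdot2^l(l+1)^{k-1}$ elements in $[4^l,4^{l+1})$. Hence
\[
s_{j+1}/s_j\to1\quad\text{and}\quad j/s_j\to0.
\]
Starting from $Q_0$, repeatedly choose a child uniformly at random, and let
$\mu$ be the distribution of the limit point in $\mathcal C$. A given cube of
$\mathcal Q_j$ is chosen with probability
$(b_0\cdots b_{j-1})^{-1}\le c^{-j}N^{-\delta s_j}$. A ball $U$ with
$N^{-s_{j+1}}\le\diam U<N^{-s_j}$ meets $O(1)$ cubes of level $s_j$. So, as
$j\to\infty$,
\[
\mu(U)\ll c^{-j}N^{-\delta s_j}=N^{-(\delta-o(1))s_{j+1}}
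\le(\diam U)^{\delta-o(1)}.
\]
The mass distribution principle gives $\dim\mathcal C\ge\delta$, and
$\mathcal C\subset E$ by Theorem \ref{existence}.
\end{proof}

\section{Escape of mass and the upper bound on dimension}\label{sec:upper}

In this section $N\ge2$ is again arbitrary.

\begin{lem}\label{density}
If $x\in\D(k)$ and $L\subset X_d$ is compact, then $\Ret(x,L)$ has density
zero.
\end{lem}

\begin{proof}
Otherwise the uniform measures on the orbit segments $(a^ix)_{0\le i<s}$ have
a nonzero weak$^*$ limit point as $s\to\infty$. It is a finite $a$-invariant
measure supported in $D(x)$. Poincar\'e recurrence yields $y\in D(x)$ with
$y\in D(y)$. Then $x,y,y,\dots,y$ is an accumulation sequence of any length we
wish, a contradiction.
\end{proof}

At this point $\dim E\le\delta$ follows from \cite[Theorem 1.1]{KKLM}, which
says that the matrices $A$ for which $x_A$ satisfies the conclusion of Lemma
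\ref{density} form a set of dimension at most $\delta$. The rest of the
section serves only to make the paper independent of that result.

Fix $\theta\in(0,1)$, and put
\[
h(i)=\min\Bigl(\frac im,\frac{d-i}n\Bigr),\qquad 0\le i\le d.
\]
This function is concave, takes values in $[0,1]$, and vanishes exactly at $0$
and $d$. Linear maps act on exterior powers in the usual way.

\begin{lem}\label{linear}
If $0<i<d$ and $w=w_1\wedge\dots\wedge w_i\ne0$ with $w_l\in\R^d$, then
\[
\int_{Q_0}|au_Aw|^{-\theta/h(i)}\,dA\ll_\theta
e^{-\theta\tau}|w|^{-\theta/h(i)}.
\]
\end{lem}

\begin{proof}
We may take $w_1,\dots,w_i$ orthonormal. Suppose first that $i\le m$, and put
$\beta=\theta/h(i)$. Then $\beta<m/i\le m-i+1$. Projecting to the first $m$
coordinates gives $|au_Aw|\ge e^{\tau h(i)}|(I_m,A)w|$. So it suffices to
bound $\int_{Q_0}|(I_m,A)w|^{-\beta}dA$.

Let $B$ range over the $m\times m$ matrices within $\frac12$ of $I_m$ in
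operator norm. The map $(B,A)\mapsto Z=(B,BA)\in\Mat_{m\times d}(\R)$ is
injective, has bounded image, and has Jacobian $|\det B|^n\gg1$. Moreover
$|Zw|\ll|(I_m,A)w|$. Hence our integral is $\ll\mathbb E|Zw|^{-\beta}$, where
$Z$ now has independent standard Gaussian entries. The vectors $Zw_l$ are
independent standard Gaussians in $\R^m$. By Gram--Schmidt, $|Zw|$ is
distributed as the product of the lengths of independent standard Gaussians
in dimensions $m,m-1,\dots,m-i+1$. All these dimensions exceed $\beta$, so the
expectation is finite, and it does not depend on $w$.

If $i>m$, use the Hodge star, which satisfies $|gw|=|(g^{-1})^{\top}(*w)|$ for
$g\in\SL_d(\R)$. The vector $*w$ is decomposable of degree $d-i<n$. For
$g=au_A$, the last $n$ rows of $(g^{-1})^{\top}$ are
$e^{\tau/n}(-A^{\top},I_n)$. So the same argument applies with $m$ and $n$
exchanged.
\end{proof}

A subspace $V\subset\R^d$ is \emph{$x$-rational} if it is spanned by vectors
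of the lattice $x$. Write $|V|$ for the covolume of $V\cap x$ in $V$, that is,
the norm of the wedge of a basis. In particular $|\{0\}|=|\R^d|=1$. Any two
$x$-rational subspaces satisfy the classical inequality
\cite[Lemma 5.6]{EMM}
\begin{equation}\label{submod}
|V_1\cap V_2|\,|V_1+V_2|\le|V_1|\,|V_2|.
\end{equation}
Choose $\omega=\omega(N)>1$ such that
$\omega^{-1}\le(|au_Bw|/|w|)^{1/h(i)}\le\omega$ for all $B\in Q_0$, $0<i<d$
and $0\ne w\in\bigwedge^i\R^d$. For $x$-rational $V$ of dimension $0<i<d$,
define
\[
\varphi(V)=\bigl(\omega^{3i(d-i)}|V|\bigr)^{-1/h(i)},\qquad
\text{and let}\quad F(x)=\max_V\varphi(V).
\]
Taking $V$ to be the line through a shortest vector, we see that $\inf F>0$ by
Minkowski's theorem, and that $\{F<1\}$ is relatively compact by Mahler's
criterion. For $B\in Q_0$ we have
\begin{equation}\label{lip}
F(au_Bx)\le\omega F(x),\qquad F(u_Bx)\asymp F(x).
\end{equation}
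The implied constants here do not depend on $N$, because $\omega$ cancels in
the ratio $\varphi(u_BV)/\varphi(V)$.

\begin{lem}\label{contraction}
If $F(x)\ge1$, then
$\int_{Q_0}F(au_Bx)^\theta\,dB\ll_\theta e^{-\theta\tau}F(x)^\theta$.
\end{lem}

\begin{proof}
Write $F=F(x)$, and call $V$ \emph{leading} if $\varphi(V)\ge\omega^{-2}F$. By
the choice of $\omega$, the maximum defining $F(au_Bx)$ is attained at
$au_BV$ for some leading $V$. We claim that there is at most one leading
subspace of each dimension. The lemma then follows by summing Lemma
\ref{linear} over these at most $d-1$ subspaces.

Every $x$-rational $V$ of dimension $0\le l\le d$ satisfies
$|V|\ge\omega^{-3l(d-l)}F^{-h(l)}$. If $V$ is leading, then $|V|$ is at most
$\omega^2$ times this bound. Suppose that $V_1\ne V_2$ are leading of
dimension $i$. Their intersection and sum have dimensions $i-j$ and $i+j$ for
some $j\ge1$, so \eqref{submod} gives
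\[
\omega^{-6i(d-i)+6j^2}F^{-h(i-j)-h(i+j)}\le\omega^{-6i(d-i)+4}F^{-2h(i)}.
\]
Since $h$ is concave and $F\ge1$, this implies $\omega^{6j^2}\le\omega^4$,
which is false.
\end{proof}

\begin{cor}\label{upper}
We have $\dim E\le\delta$.
\end{cor}

\begin{proof}
Let $Q$ be a cube of any level, and let $Q'$ range over all its subcubes of
the next level. If $F(y_Q)\ge1$, then \eqref{renorm}, \eqref{lip} and Lemma
\ref{contraction} give
\[
\sum_{Q'}F(y_{Q'})^\theta\ll N^{mn}\int_{Q_0}F(au_By_Q)^\theta\,dB
\ll_\theta N^{mn}e^{-\theta\tau}F(y_Q)^\theta.
\]
So the sum is at most $MF(y_Q)^\theta$, where
$M=C_\theta N^{mn}e^{-\theta\tau}\ge1$ and $C_\theta$ does not depend on $N$.
If $F(y_Q)<1$, then by \eqref{lip} the sum is at most $\Omega F(y_Q)^\theta$,
where $\Omega=\omega N^{mn}$.

Let $\nu(Q)$ be the number of cubes $\widetilde Q\supsetneq Q$ of lower level
with $F(y_{\widetilde Q})<1$, and give $Q$ the weight
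$\Omega^{-\nu(Q)}F(y_Q)^\theta$. In both cases above, the total weight of the
cubes $Q'$ is at most $M$ times the weight of $Q$. So the cubes of level $s$
have total weight at most $M^sF(\Z^d)^\theta$. Call such a cube \emph{heavy}
if its weight is at least $2^{-s}$. There are at most
$(2M)^sF(\Z^d)^\theta$ heavy cubes of level $s$.

Now let $A\in E$, and let $Q$ be a cube of level $s$ containing $A$. Apply
Lemma \ref{density} to $x_A$ and the closure of
$\{u_By:B\in Q_0,\ F(y)<1\}$. By \eqref{renorm} it gives $\nu(Q)=o(s)$. As
$\inf F>0$, the cube $Q$ is heavy once $s$ is large. Thus for every $s_*$ the
heavy cubes of levels $s\ge s_*$ cover $E$, and so
\[
\dim E\le\frac{\log 2M}{\log N}
=mn-\theta\,\frac{mn}d+\frac{\log 2C_\theta}{\log N}.
\]
Let $N\to\infty$ and then $\theta\to1$.
\end{proof}

Corollaries \ref{lower} and \ref{upper}, together with Lemma \ref{slice},
prove Theorem \ref{main}.

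\begin{thebibliography}{KKLM}

\bibitem[Ak]{Ak} E.~Akin, \emph{Realizing arbitrary depth}, arXiv:2606.01499.

\bibitem[BQ]{BQ} Y.~Benoist and J.-F.~Quint, \emph{Random walks on finite
volume homogeneous spaces}, Invent. Math. \textbf{187} (2012), 37--59.

\bibitem[DFSU]{DFSU} T.~Das, L.~Fishman, D.~Simmons and M.~Urba\'nski,
\emph{A variational principle in the parametric geometry of numbers},
Adv. Math. \textbf{437} (2024), 109435.

\bibitem[EMM]{EMM} A.~Eskin, G.~Margulis and S.~Mozes, \emph{Upper bounds and
asymptotics in a quantitative version of the Oppenheim conjecture},
Ann. of Math. \textbf{147} (1998), 93--141.

\bibitem[Fa]{Fa} K.~Falconer, \emph{Fractal geometry: mathematical foundations
and applications}, 2nd ed., Wiley, 2003.

\bibitem[Ka]{Ka} S.~Kadyrov, \emph{Positive entropy invariant measures on the
space of lattices with escape of mass}, arXiv:0912.0487.

\bibitem[KKLM]{KKLM} S.~Kadyrov, D.~Kleinbock, E.~Lindenstrauss and
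G.~A.~Margulis, \emph{Singular systems of linear forms and non-escape of mass
in the space of lattices}, J. Anal. Math. \textbf{133} (2017), 253--277.

\bibitem[KP]{KP} S.~Kadyrov and A.~Pohl, \emph{Amount of failure of
upper-semicontinuity of entropy in noncompact rank one situations, and
Hausdorff dimension}, arXiv:1211.3019.

\bibitem[LRSY]{LRSY} G.~Lachman, A.~Rao, U.~Shapira and Y.~Yifrach,
\emph{$k$-divergent lattices}, arXiv:2307.09054.

\bibitem[Mi1]{Mi1} S.~Mirzadeh, \emph{Dimension spectra of weighted
singularity and escape of mass}, arXiv:2612.00721.

\bibitem[Mi2]{Mi2} S.~Mirzadeh, \emph{Infinitely badly approximable and
singular affine forms}, arXiv:2612.10108.

\bibitem[MRS]{MRS} N.~Moshchevitin, A.~Rao and U.~Shapira, \emph{Badly
approximable grids and $k$-divergent lattices}, Mathematika \textbf{70}
(2024), e12262.

\end{thebibliography}

\end{document}
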